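\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal E}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The Sharp Threshold for Absolute Continuity of the Floquet Spectrum
of a Nonlinearly Forced Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that the equation
$i\pa_tu=(-\frac12\Delta+\frac12x^2+2\ep x_1\sin t+\mu V(t,x))u$
has purely absolutely continuous Floquet spectrum if $|\mu|$ times the
oscillation of $\pa_{x_1}V$ is less than $\pi\ep$. This constant is optimal.
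In dimension one $V$ need only be Lipschitz in $x$ and measurable in $t$; in
higher dimensions we add a Dini condition. In dimension one, for smooth $V$
with bounded derivatives, the result also holds at the threshold.
\end{abstract}

\section{Introduction and statement of the results}

A harmonic oscillator driven at its own frequency by a linear potential has
purely absolutely continuous Floquet spectrum \cite{HLS}. Here we find the
largest bound on a nonlinear perturbation that guarantees the same property.
The equation is
\begin{equation}\label{eq}
i\frac{\pa u}{\pa t}=-\frac12\Delta u+\frac12x^2u+2\ep(\sin t)x_1u+\mu V(t,x)u,
\qquad x\in\R^n,\quad\ep>0,
\end{equation}
where $V$ is real, measurable, $2\pi$-periodic in $t$, and
\begin{equation}\label{lip}
|V(t,0)|\le C,\qquad |V(t,x)-V(t,y)|\le C|x-y|.
\end{equation}
We denote the propagator by $U(t,s)$ and the Floquet operator by $U=U(2\pi,0)$.

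Graffi and Yajima \cite{GY} proved that $U$ is purely absolutely continuous if
$V$ is smooth,
\begin{equation}\label{reg}
|\pa_x^\alpha V(t,x)|\le C_\alpha,\qquad|\alpha|\ge1,
\end{equation}
and $|\mu|\sup|\pa_1V|<\ep$ (this is the condition used in their proof).
Astaburuaga, Bourget and Cort\'es \cite{ABC} treated $n=1$ and bounded,
time-independent $V$ under the same smallness condition, replacing smoothness
by a Besov-type condition just above $C^1$. When $V'$ vanishes at infinity they
also showed, for every $\mu$, that there is no singular continuous spectrum and
that the point subspace is finite dimensional.

Write $\osc f=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$, taken over all
$(t,x)$. Our results are as follows.

\begin{theorem}\label{A}
Let $V$ satisfy \eqref{lip}. If $n\ge2$, assume also that
\begin{equation}\label{dini}
|\pa_1V(t,x+s{\bf e}_1)-\pa_1V(t,x)|\le\omega(|s|),\qquad
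\int_0^1\omega(s)\frac{ds}s<\infty,
\end{equation}
with $\omega$ nondecreasing. If $|\mu|\osc\pa_1V<\pi\ep$, in particular if
$|\mu|\sup|\pa_1V|<\pi\ep/2$, then $U$ is purely absolutely continuous.
\end{theorem}

\begin{theorem}\label{B}
Let $n=1$. Let $V$ be smooth, satisfy \eqref{reg}, and have $\pa_t^2\pa_xV$
bounded. Then $U$ is purely absolutely continuous also when
$|\mu|\osc\pa_xV=\pi\ep$.
\end{theorem}

\begin{proposition}\label{C}
Let $n\ge1$, $L>0$ and $|\mu|L\ge\pi\ep/2$. There is a potential $V=x_1v(t)$
with $|v|\le L$ for which $U$ is a multiple of the identity. If
$|\mu|L>\pi\ep/2$, then $v$ can be taken smooth.
\end{proposition}

Thus absolute continuity holds for all potentials of Theorem \ref{A} with
$|\pa_1V|\le L$ if and only if $|\mu|L<\pi\ep/2$. For those of Theorem \ref{B}
the exact range is $|\mu|L\le\pi\ep/2$.

\medskip\noindent{\bf Remark 1.}
The threshold is the classical one. Consider $\ddot x+x+f(x)=-2\ep\sin t$ with
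$f$ continuous and bounded. Lazer and Leach \cite{LL} found a periodic solution
when $f$ tends to its supremum and infimum at $\pm\infty$ and $\osc f>\pi\ep$.
When the inequality is reversed the solutions are unbounded; see Seifert
\cite{S} and Alonso and Ortega \cite{AO}.

\medskip\noindent{\bf Remark 2.}
The conjugate operator is that of \cite{GY} plus a periodic function of time,
and for smooth $V$ below the threshold this shift already gives the new
constant. The difficulty lies in the other cases, where the theory of
\cite{M,ABG} does not apply: for Lipschitz $V$ the commutator lacks the required
regularity, and at the threshold its positive lower bound is lost. We use
Mourre's differential identity, with the commutator smoothed as in \cite{ABG},
but estimate it in $L^1$ with respect to the energy. For Lipschitz $V$ we
combine a power-law resolvent bound with a bilinear virial identity of the type
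introduced in \cite{PV,CGT}. This parallels Kiselev's proof \cite{K} that
potentials $O(1/|x|)$ on the half-line produce no singular continuous spectrum.
At the threshold we count states in phase space, an idea due to Guarneri
\cite{G}.

\medskip\noindent{\bf Remark 3.}
We do not know whether \eqref{dini} can be dropped for $n\ge2$, nor whether
Theorem \ref{B} holds for $n\ge2$ or without the bound on $\pa_t^2\pa_xV$.

\medskip\noindent{\bf Notation.}
$X_j$ is multiplication by $x_j$, $\pa_j=\pa/\pa x_j$, $D_j=-i\pa_j$ and
$\T=\R/2\pi\mathbb Z$. Scalar products are antilinear in the first argument. The
norm of ${\bf K}=L^2(\T\times\R^n)$ is $\|\cdot\|$, and that of $L^2(\R^n)$ is
$\|\cdot\|_2$. For a family $f_E\in{\bf K}$ indexed by $E$ in an interval $I$,
we put $\|f\|_I^2=\int_I\|f_E\|^2dE$.

\section{Proof of Theorem \ref{A}}

Let $W=2\ep x_1\sin t+\mu V$ and $H(t)=-\frac12\Delta+\frac12x^2+W$. Call $V$
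{\em regular} if it is smooth in $x$ and satisfies \eqref{lip} and \eqref{reg}.
For regular $V$ the propagator exists and preserves $\mathcal S(\R^n)$
\cite{F}. If $V$ satisfies only \eqref{lip}, its mollification $V^h$ in $x$ at
scale $h$ is regular and $|V-V^h|\le Ch$, so the Dyson series defines $U(t,s)$.

The Floquet Hamiltonian $K=-i\pa_t+H(t)$ is the self-adjoint operator on $\bf K$
defined by $(e^{-i\sigma K}u)(t)=U(t,t-\sigma)u(t-\sigma)$ \cite{Ho,Y}. We have
\begin{equation}\label{floq}
e^{-2\pi iK}={\cal V}(1\otimes U){\cal V}^*,\qquad
({\cal V}u)(t)=U(t,0)u(t),\quad0\le t<2\pi,
\end{equation}
so it suffices to prove that $K$ is purely absolutely continuous.

Until the completion of the proof we take $V$ regular. In this section the
constants $C,c$ do not depend on the derivatives of $V$ of order two or more.
Let $\bf D$ be the dense space of Lipschitz maps $\T\to\mathcal S(\R^n)$, on
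which $K$ acts by its formal expression. For $v\in\bf D$ and $E\in\R$ we have
$\pa_t\|v(t)\|_2^2=2\,{\rm Re}\,\langle v(t),i((K-E)v)(t)\rangle$, whence
\begin{equation}\label{sob}
\sup_t\|v(t)\|_2\le C(\|v\|+\|(K-E)v\|).
\end{equation}

Put $\ell=\frac12|\mu|\osc\pa_1V$ and choose $c_0$ with
$|\mu\pa_1V-c_0|\le\ell$. With $\varsigma(t)=\sgn(\sin t)$, write
$\pa_1W=p+\varsigma q$, where
\[
p(t)=2\ep\sin t+c_0-\ell\varsigma,\qquad
q(t,x)=\ell+\varsigma(\mu\pa_1V-c_0)\in[0,2\ell].
\]
The mean of $p\cos t$ is $0$, and the mean of $p\sin t$ is
\[
\delta=\ep-2\ell/\pi .
\]
Theorem \ref{A} is the case $\delta>0$, and Theorem \ref{B} is the case
$\delta=0$. Choose periodic Lipschitz functions $a,b$ with
$a'=\delta-p\sin t$ and $b'=p\cos t$, and set
\[
A=X_1\cos t-D_1\sin t+a(t),\qquad B=X_1\sin t+D_1\cos t+b(t).
\]
Direct computation on $\bf D$ gives $[A,B]=i$ and
\begin{equation}\label{comm}
i[K,A]=g:=\delta+|\sin t|\,q\ge\delta,\qquad i[K,B]=-\varsigma q\cos t .
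\end{equation}

Fix $0\le\kappa\in C_0^\infty(-1,1)$ with integral $1$, and put $M=5.2$. For
small $\eta>0$ define
\[
k=\frac1\eta,\qquad g_\eta(t,x)=\int\kappa(y)g(t,x+\eta y{\bf e}_1)\,dy,\qquad
\Gamma=\eta g_\eta+\eta^M .
\]
(The term $\eta^M$ matters only in Section 3.) Fix $\phi\in\bf D$ and a bounded
open interval $I$, and set, for $E\in I$,
\begin{gather*}
u=u_E=(K-i\Gamma-E)^{-1}\phi,\qquad u_*=u_{*E}=(K+i\Gamma-E)^{-1}\phi,\\
F_\eta(E)=\langle\phi,u\rangle,\qquad N=1+\sup_I|F_\eta| .
\end{gather*}
The error term in Mourre's identity will be
\begin{equation}\label{err}
\begin{split}
\cE&=\pa_\eta(\eta g_\eta)-g+i\eta\sin t\,\pa_1g_\eta\\
&=-\int(y+i\sin t)\kappa'(y)\,[g(t,x+\eta y{\bf e}_1)-g(t,x)]\,dy .
\end{split}
\end{equation}
It is a derivative: $\cE=\pa_1G$, where
\begin{equation}\label{G}
G=\int\kappa(y)\Big\{\int_0^{\eta y}g(t,x+s{\bf e}_1)\,ds
+\eta(y+i\sin t)g(t,x+\eta y{\bf e}_1)\Big\}dy .
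\end{equation}
In particular $|\cE|\le C$ and $|G|\le C\eta$.

The next two propositions serve for both theorems. They assume $\delta\ge0$ and
\begin{equation}\label{hyp}
g+|\pa_1\Gamma|\le Ck\Gamma,\qquad
\|\Gamma^{-1/2}\phi\|+\|\Gamma^{-1/2}A\phi\|+\|\Gamma^{-1/2}B\phi\|\le Ck^{1/2}.
\end{equation}
If $\delta>0$, this holds for every $\phi\in\bf D$, because
$\Gamma\ge\delta\eta$.

\begin{proposition}\label{basic}
Assume \eqref{hyp}. Statements {\rm(1)--(3)} hold for both $u$ and $u_*$.\\
{\rm(1)} $u\in\bf D$, with seminorms bounded on $I$ for each fixed $\eta$.\\
{\rm(2)} $N\le Ck$, $\|\Gamma^{1/2}u\|_I\le C$ and $\|\Gamma^{1/2}Au\|_I\le Ck$.\\
{\rm(3)} For all $t$, $f\in L^2(I)$ and $\psi\in L^2(\R^n)$,
\[
\Big\|\int_If(E)u_E(t)\,dE\Big\|_2^2\le CN\|f\|_{L^2(I)}^2,\qquad
\int_I|\langle\psi,u_E(t)\rangle|^2dE\le CN\|\psi\|_2^2 .
\]
{\rm(4)} We have
\[
\int_I|\pa_\eta F_\eta|\,dE\le Ck^{1/2}+M\eta^{M-1}\|u\|_I\|u_*\|_I
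+\int_I|\langle u_*,\cE u\rangle|\,dE .
\]
\end{proposition}
{\bf Proof.} We treat $u$; for $u_*$ reverse the direction of time.

(1) Let $Z(t,s)$ be the propagator of $H(t)-i\Gamma(t)$. The commutators of
$K-i\Gamma$ with $X_j\cos t-D_j\sin t$ and $X_j\sin t+D_j\cos t$ are functions
that are bounded together with all their $x$-derivatives. By Duhamel's formula
and induction, each Schwartz seminorm of $Z(t,s)\phi(s)$, $t\ge s$, is at most a
polynomial in $t-s$ times $e^{-\eta^M(t-s)}$. Hence
$u(t)=i\int_{-\infty}^te^{iE(t-s)}Z(t,s)\phi(s)\,ds$ is bounded in $\mathcal S$,
and it is Lipschitz by the equation.

(2) If $(K-i\Gamma-E)v=f$, taking the imaginary part of $\langle v,f\rangle$
gives
\begin{equation}\label{diss}
\|\Gamma^{1/2}v\|^2\le|\langle v,f\rangle|,\qquad
\|\Gamma^{1/2}v\|\le\|\Gamma^{-1/2}f\| .
\end{equation}
Thus $|F_\eta|\le\|\Gamma^{-1/2}\phi\|^2\le Ck$. The function $F_\eta(z)$ is
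analytic for ${\rm Im}\,z>-\eta^M$, has nonnegative imaginary part there, and
satisfies $|F_\eta(z)|\le\|\phi\|^2/{\rm Im}\,z$ in the upper half-plane. It is
therefore the Borel transform of the measure
$\pi^{-1}{\rm Im}\,F_\eta(E)\,dE$, of mass at most $\|\phi\|^2$. Since
${\rm Im}\,F_\eta=\|\Gamma^{1/2}u\|^2=\|\Gamma^{1/2}u_*\|^2$, the second bound
follows. For the third, apply \eqref{diss} to
$(K-i\Gamma-E)Au=A\phi+[K-i\Gamma,A]u$. The commutator satisfies
\begin{equation}\label{commG}
i[K-i\Gamma,A]=g-i\sin t\,\pa_1\Gamma,
\end{equation}
so its modulus is at most $Ck\Gamma$.

(3) Put $\hat f(s)=\int_Ie^{-isE}f\,dE$ and $v_s=\int_Ie^{-isE}f(E)u_E\,dE$.
Then
\[
i\pa_sv_s=(K-i\Gamma)v_s-\hat f(s)\phi,\qquad
\langle\phi,v_s\rangle=\widehat{fF_\eta}(s),
\]
and $v_s\to0$ as $s\to-\infty$. Hence
$\pa_s\|v_s\|^2\le2|\hat f|\,|\widehat{fF_\eta}|$, and Plancherel's theorem
gives $\|v_0\|^2\le4\pi N\|f\|_{L^2(I)}^2$. Applying this also to $Ef(E)$, we
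see that $Kv_0=\hat f(0)\phi+i\Gamma v_0+\int_IEfu_E\,dE$ has norm at most
$CN^{1/2}\|f\|_{L^2(I)}$. Now \eqref{sob} gives the first inequality, and the
second is its dual.

(4) We have $\pa_\eta F_\eta=i\langle u_*,(\pa_\eta\Gamma)u\rangle$ and
$\langle u_*,[K-i\Gamma,A]u\rangle=\langle A\phi,u\rangle-\langle u_*,A\phi\rangle$.
With \eqref{commG} this gives
\[
\pa_\eta F_\eta=\langle u_*,A\phi\rangle-\langle A\phi,u\rangle
+i\langle u_*,(\cE+M\eta^{M-1})u\rangle .
\]
The first two terms are estimated by \eqref{hyp} and (2). \qed

Let $\nu_\phi$ be the spectral measure of $K$ in the vector $\phi$.

\begin{proposition}\label{crit}
Assume \eqref{hyp}, and suppose that $\int_I|\pa_\eta F_\eta|\,dE\le\beta(\eta)$
for $0<\eta\le\eta_0$, with $\beta$ integrable. Then for every open
$O\subset I$,
\begin{equation}\label{ac}
\pi\nu_\phi(O)\le C\frac{|O|}\eta+\int_0^\eta\beta(s)\,ds,\qquad0<\eta\le\eta_0 .
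\end{equation}
Any measure satisfying \eqref{ac} is absolutely continuous on $I$.
\end{proposition}
{\bf Proof.} As $s\to0$ we have $F_s(z)\to\langle\phi,(K-z)^{-1}\phi\rangle$ for
${\rm Im}\,z>0$, so $\pi^{-1}{\rm Im}\,F_s(E)\,dE\to\nu_\phi$ vaguely. Therefore
\[
\pi\nu_\phi(O)\le\liminf_{s\to0}\int_O|F_s|\,dE
\le\int_O|F_\eta|\,dE+\int_0^\eta\beta .
\]
This gives \eqref{ac}. For a Lebesgue null set, cover it by open sets $O$ with
$|O|\to0$, and then let $\eta\to0$. \qed

Suppose now that $\delta>0$. The bound $N\le Ck$ would be attained at an
eigenvalue. We improve it by a power, using only the boundedness and positivity
of $g$.

\begin{proposition}\label{power}
If $\delta>0$, then $N\le Ck^{1-c}$ for some $c\in(0,1/2]$.
\end{proposition}
{\bf Proof.} Since $\delta\eta\le\Gamma\le C\eta$, we have $\|u\|\le Ck$, and
$f=(K-E)u$ satisfies $\|f\|\le C$. For $\lambda\ge1$ let
$R=(1+iA/\lambda)^{-1}=\int_0^\infty e^{-s}e^{-isA/\lambda}ds$, which preserves
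$\bf D$. Put
\[
v=Ru,\qquad m(\lambda)=\|v\|,\qquad m_1(\lambda)=\lambda^{-1}\|R^*Av\| .
\]
The spectral theorem for $A$ gives $\lambda mm'=m_1^2$; in particular $m$ is
nondecreasing. By \eqref{comm}, $(K-E)v=R(f-\lambda^{-1}gv)$. Thus
\[
\delta m^2\le\langle v,i[K,A]v\rangle\le2|\langle Av,(K-E)v\rangle|
\le Cm_1(\lambda+m).
\]
Suppose $m(1)\ge k^{1/2}$. Then $m\ge\lambda$ for $1\le\lambda\le k^{1/2}$, so
on this interval $m_1\ge c_1m$, with a constant $c_1\in(0,1]$, and
$\lambda m'\ge c_1^2m$. It follows that
\[
k^{c_1^2/2}m(1)\le m(k^{1/2})\le\|u\|\le Ck .
\]
In either case $m(1)\le Ck^{1-c}$ with $c=c_1^2/2$. Finally,
$|F_\eta(E)|\le\|(1-iA)\phi\|\,m(1)$. \qed

\begin{proposition}\label{mor}
If $\delta>0$ and $n=1$, then
$\int_I|\langle u_*,\cE u\rangle|\,dE\le Ck^{1-c/4}$.
\end{proposition}
{\bf Proof.} The commutator $[K-i\Gamma,B]$ is bounded, so the argument used for
$Au$ also gives $\|\Gamma^{1/2}Bu\|_I\le Ck$. Hence, for $u$ and likewise for
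$u_*$,
\begin{equation}\label{mom}
\|u\|_I\le Ck^{1/2},\qquad\|Xu\|_I+\|Du\|_I\le Ck^{3/2}.
\end{equation}
Choose a measurable $\chi(E)$ of modulus one with
$\chi\langle u_*,\cE u\rangle\ge0$, and put
\[
\gamma(t,x,y)=\int_I\chi(E)\,u_E(t,x)\overline{u_{*E}(t,y)}\,dE,\qquad
\rho(t,x)=\gamma(t,x,x).
\]
We must estimate $\iint\cE\rho\,dt\,dx$. Norms of functions of $(t,x,y)$ are
taken in $L^2(\T\times\R^2)$. By Proposition \ref{basic}(3), any family $f_E$
satisfies
\[
\Big\|\int_If_E(t,x)\overline{u_{*E}(t,y)}\,dE\Big\|\le CN^{1/2}\|f\|_I,
\]
and the same holds with $u$ in place of $u_*$. So \eqref{mom} gives
\begin{equation}\label{gam}
\|\gamma\|\le C(Nk)^{1/2},\qquad
\|x\gamma\|+\|y\gamma\|+\|\pa_x\gamma\|+\|\pa_y\gamma\|\le Ck(Nk)^{1/2}.
\end{equation}

In the variables $z=(x+y)/2$ and $r=x-y$, the equations for $u$ and $u_*$ yield
\begin{equation}\label{vn}
i\pa_t\gamma=-\pa_z\pa_r\gamma+Q\gamma+S,\qquad Q=zr+W(t,x)-W(t,y),
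\end{equation}
where
\[
S=-i(\Gamma(t,x)-\Gamma(t,y))\gamma
-\phi(t,x)\int_I\chi\,\overline{u_*(t,y)}\,dE
+\overline{\phi(t,y)}\int_I\chi\,u(t,x)\,dE .
\]
Here $|\pa_zQ|\le|r|+C$ by \eqref{lip}, and $\|S\|\le C(Nk)^{1/2}$. Multiply
\eqref{vn} by $\sgn(r)\pa_z\bar\gamma$, integrate over $\T\times\R^2$, and take
real parts. The left side gives zero, by integration by parts in $t$ and $z$.
The first term on the right gives the integral of $|\pa_z\gamma|^2$ over $r=0$.
Thus
\[
\|\pa_x\rho\|^2=\frac12\int\sgn(r)(\pa_zQ)|\gamma|^2
-{\rm Re}\int\sgn(r)S\,\pa_z\bar\gamma\le CNk^2
\]
by \eqref{gam}.

Let $\zeta$ be a smooth cutoff with $0\le\zeta\le1$, equal to $1$ for
$|x|\le\Lambda$ and to $0$ for $|x|\ge2\Lambda$, with $|\zeta'|\le C/\Lambda$.
By \eqref{mom}, $\iint|\rho|\le Ck$ and $\iint x^2|\rho|\le Ck^3$. Since
$\cE=\pa_xG$ and $|G|\le C\eta$,
\[
\Big|\iint\cE\rho\Big|\le\Big|\iint G\,\pa_x(\zeta\rho)\Big|
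+C\iint(1-\zeta)|\rho|
\le C\big((\Lambda N)^{1/2}+\Lambda^{-1}+k^3\Lambda^{-2}\big).
\]
Take $\Lambda=k^{1+c/2}$ and use Proposition \ref{power}. \qed

\noindent{\bf Completion of the proof of Theorem \ref{A}.}
Let $V$ be as in the theorem. We apply the preceding results to $V^h$, keeping
the numbers $\ell$, $c_0$ and $\delta>0$ of $V$. This is legitimate because
mollification preserves $|\mu\pa_1V-c_0|\le\ell$, the Lipschitz constant, and
\eqref{dini}. We have $\|u\|_I\|u_*\|_I\le Ck$. If $n\ge2$, then
$|\cE|\le C\omega(\eta)$ by \eqref{err}. By Propositions \ref{basic}(4) and
\ref{mor}, Proposition \ref{crit} applies with
\[
\beta(\eta)=C\eta^{-1+c/4}\quad(n=1),\qquad
\beta(\eta)=C\big(\eta^{-1/2}+\omega(\eta)/\eta\big)\quad(n\ge2),
\]
uniformly in $h$. The Floquet Hamiltonians of $V^h$ and $V$ differ by an
operator of norm $O(h)$, so their spectral measures converge weakly. As $O$ is
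open, \eqref{ac} passes to the limit. Hence $\nu_\phi$ is absolutely continuous
for every $\phi$ in the dense set $\bf D$. \qed

\section{Proofs of Theorem \ref{B} and Proposition \ref{C}}

We now work under the hypotheses of Theorem \ref{B}, and constants may depend on
the derivatives of $V$. Here $\delta=0$ and $g=|\sin t|\,q$, where $q=q_\pm$ for
$\pm\sin t>0$ and
\[
q_\pm=\ell\pm(\mu\pa_xV-c_0)\ge0\quad\hbox{on }\T\times\R,\qquad
q_++q_-=\pi\ep .
\]
Let $\Omega$ be the open set $\{g>0\}$, and take $\phi\in C_0^\infty(\Omega)$.

On $|y|\le2$ the nonnegative function $q(t,x+\eta y)$ is within $C\eta^5$ of a
polynomial $P$ of degree four. The norms $\sup_{|y|\le2}|P|$ and
$\int\kappa|P|$ are equivalent on such polynomials. Therefore
\begin{equation}\label{loc}
\sup_{|x'-x|\le2\eta}g(t,x')\le C(g_\eta(t,x)+\eta^5)\le Ck\Gamma(t,x).
\end{equation}
This implies \eqref{hyp}, since $g$ is bounded below on the support of $\phi$.
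By \eqref{err} and \eqref{G} it also gives
\begin{equation}\label{rel}
|\cE|\le Ck\Gamma,\qquad|G|\le C\Gamma,\qquad
\Gamma(t,x')\le C\Gamma(t,x)\quad(|x'-x|\le\eta).
\end{equation}
A nonnegative $f\in C^2(\R)$ satisfies $f'^2\le2f\sup|f''|$. Applied to $q_\pm$
in the variable $t$, this gives $|\sin t\,\pa_tg|\le Cg^{1/2}$. By \eqref{G},
\eqref{loc} and $\Gamma\le C\eta$,
\begin{equation}\label{dt}
|\pa_t(G\sin t)|\le C(\eta\Gamma)^{1/2}.
\end{equation}
This is the only use of the bound on $\pa_t^2\pa_xV$.

Put $\lambda_1=k^{1.025}$, $\lambda_2=k^{3.125}$ and $\Lambda=k^{1.2}$. Recall
that $\Gamma\ge k^{-5.2}$ and $N\le Ck$. Every bound on $u$ below holds for
$u_*$ as well.

\begin{proposition}\label{life}
We have $\|\Gamma^{1/2}Bu\|_I+\|\Gamma^{1/2}Xu\|_I\le Ck^{3.1}$ and
$\|u\|_I^2\le Ck^{5.15}$.
\end{proposition}
{\bf Proof.} By \eqref{comm} and \eqref{hyp}, the commutator $[K-i\Gamma,B]$ is
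a function of modulus at most $C\min(1,k\Gamma/|\sin t|)$. Apply the first
inequality of \eqref{diss} to $v=Bu$, and split the time integral according to
whether $|\sin t|\ge\tau$. On the set $|\sin t|<\tau$, of measure $O(\tau)$, use
\eqref{sob} for $u$ and $Bu$. We obtain
\begin{align*}
\|\Gamma^{1/2}Bu\|^2\le{}&C\|\Gamma^{1/2}Bu\|
\big(k^{1/2}+k\tau^{-1}\|\Gamma^{1/2}u\|\big)\\
&+C\tau(1+\|u\|+\|Bu\|)(1+\|u\|).
\end{align*}
Integrating over $I$, we find that $Y=\|\Gamma^{1/2}Bu\|_I$ satisfies
\[
Y^2\le Ck\tau^{-1}Y+C\tau k^{5.2}(1+Y).
\]
The choice $\tau=k^{-2.1}$ gives $Y\le Ck^{3.1}$. The bound on $Xu$ follows from
$X=(A-a)\cos t+(B-b)\sin t$.

For each $t$, the operator $\lambda_1^{-2}A^2+\lambda_2^{-2}B^2$ is a harmonic
oscillator with simple eigenvalues $(2j+1)/(\lambda_1\lambda_2)$, $j\ge0$. Its
spectral projection $P(t)$ on $[0,1]$ has rank at most $\lambda_1\lambda_2$, so
$\|Pu\|_I^2\le Ck\lambda_1\lambda_2$ by Proposition \ref{basic}(3). Hence
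\[
\|u\|_I^2\le\|Pu\|_I^2+\lambda_1^{-2}\|Au\|_I^2+\lambda_2^{-2}\|Bu\|_I^2 .
\]
As $\|Au\|_I^2\le Ck^{7.2}$ and $\|Bu\|_I^2\le Ck^{11.4}$, each of the three
terms is $O(k^{5.15})$. \qed

We split $\cE$ according to the size of $w=x\cos t+a(t)$. Let $\zeta$ be a
smooth function with $0\le\zeta\le1$, equal to $0$ on $[-1,1]$ and to $1$
outside $[-2,2]$.

\begin{proposition}\label{far}
For small $\eta$,
$\int_I|\langle u_*,\zeta(w/\Lambda)\cE u\rangle|\,dE\le Ck^{0.9}$.
\end{proposition}
{\bf Proof.} For fixed $E$ put $\rho=u\bar u_*$ and
$j=\frac12(Du\,\bar u_*+u\,\overline{Du_*})$. The terms containing $\Gamma$
cancel in the equation for $\rho$, so $\pa_t\rho+\pa_xj=0$ outside the support
of $\phi$. Since $A=w-D\sin t$,
\[
j\sin t=w\rho-j_A,\qquad j_A=\tfrac12(Au\,\bar u_*+u\,\overline{Au_*}).
\]
Let $\theta(w)=\zeta(w/\Lambda)/w$, so that
$|\theta|+|w\theta'|\le C/\Lambda$ and $|\theta'|\le C/\Lambda^2$. For small
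$\eta$ the function $\Psi=G\theta\sin t$ vanishes near the support of $\phi$.
Thus $\iint(\rho\,\pa_t\Psi+j\,\pa_x\Psi)=0$, that is,
\[
\iint\zeta(w/\Lambda)\cE\rho=\iint j_A(\cE\theta+G\theta'\cos t)
-\iint\rho\,(\pa_t\Psi+Gw\theta'\cos t).
\]
By \eqref{rel} and \eqref{dt}, the coefficient of $j_A$ is $O(k\Gamma/\Lambda)$,
and that of $\rho$ is
$O(\Lambda^{-1}(\eta\Gamma)^{1/2}+\Lambda^{-2}(1+|x|)\Gamma)$. Take absolute
values and integrate over $I$. Propositions \ref{basic}(2) and \ref{life},
together with $\|u_*\|_I\le Ck^{2.6}$, give the bound
\[
C\big(\Lambda^{-1}k^2+\Lambda^{-1}k^{-0.5}k^{2.6}+\Lambda^{-2}k^{3.1}\big)
\le Ck^{0.9}.
\]
\qed

\begin{proposition}\label{near}
We have
$\int_I\iint_{|w|\le2\Lambda}|\cE||u|^2\,dt\,dx\,dE\le Ck^{0.95}$.
\end{proposition}
{\bf Proof.} We first show that $\cE$ is small compared with $g$, up to a term
of small integral. Primes denote $x$-derivatives. Put $h=k^{-0.95}\ge\eta$. By
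\eqref{err} and Taylor's formula,
\[
|\cE|\le C|\sin t|(\eta|q'|+\eta^2|q''|+\eta^3).
\]
Since $q(t,x\pm h)\ge0$, we have $|q'|\le q/h+h|q''|+Ch^2$. Where $q\ge h^2$ we
have $h|q''|\le Cq/h$. Hence
\begin{equation}\label{split}
|\cE|\le Ck^{-0.05}g+C|\sin t|\,r,\qquad
r=\eta h\big(|q''|\,1_{\{q<h^2\}}+h\big).
\end{equation}
Divide an interval $J$ of length one into $O(h^{-1/2})$ intervals, on each of
which $q''$ oscillates by at most $h^{1/2}$. Those on which
$\min|q''|\le h^{1/2}$ contribute at most $2h^{1/2}$ to $\int_J|q''|$. On any of
the others, $m\le|q''|\le2m$ for some $m\le C$. There the set $\{q<h^2\}$ has
measure at most $Chm^{-1/2}$, by convexity or concavity, so it contributes at
most $Ch$. Summing, we get, uniformly in $t$ and $J$,
\begin{equation}\label{thin}
\int_Jr\,dx\le C\eta h^{3/2}=Ck^{-2.425}.
\end{equation}

Next let $T=\int_0^1e^{isA/\lambda_1}ds$. Up to a phase, $e^{isA/\lambda_1}$
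translates $x$ by $s\lambda_1^{-1}\sin t$, which is at most $\eta$ in modulus.
Moreover
$Tu-u=i\lambda_1^{-1}\int_0^1(1-s)e^{isA/\lambda_1}Au\,ds$. So \eqref{rel} and
Proposition \ref{basic}(2) give
\[
\|\Gamma^{1/2}Tu\|_I\le C,\qquad\|\Gamma^{1/2}(u-Tu)\|_I\le Ck^{-0.025}.
\]
For $\sin t\ne0$ we have $(Tu)(t,x)=\langle\psi,u(t)\rangle$, where $|\psi|$ is
the normalized indicator of an interval of length $|\sin t|/\lambda_1$. Thus
$\|\psi\|_2^2=\lambda_1/|\sin t|$, and Proposition \ref{basic}(3) gives
\begin{equation}\label{dens}
|\sin t|\int_I|(Tu_E)(t,x)|^2dE\le Ck\lambda_1 .
\end{equation}

The region $|x|>k^4$ contributes at most
$Ck^{-7}\|\Gamma^{1/2}Xu\|_I^2\le C$ to the integral in the statement. The
remaining region has as its sections intervals $J_t$ with
$|J_t|\le\min(4\Lambda/|\cos t|,2k^4)$, so
$\int_\T(1+|J_t|)\,dt\le C\Lambda\log k$. There, by \eqref{rel} and
\eqref{split},
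\[
|\cE||u|^2\le Ck\Gamma|u-Tu|^2+Ck^{0.95}\Gamma|Tu|^2+C|\sin t|\,r\,|Tu|^2 .
\]
The first two terms have integrals $O(k^{0.95})$. By \eqref{thin} and
\eqref{dens}, the third has integral at most
$Ck\lambda_1k^{-2.425}\Lambda\log k=Ck^{0.8}\log k$. \qed

\noindent{\bf Completion of the proof of Theorem \ref{B}.}
Proposition \ref{life} gives $\eta^{M-1}\|u\|_I\|u_*\|_I\le Ck^{0.95}$.
Propositions \ref{far} and \ref{near}, the latter applied to $u$ and $u_*$, give
$\int_I|\langle u_*,\cE u\rangle|\,dE\le Ck^{0.95}$. By Proposition
\ref{basic}(4), Proposition \ref{crit} applies with
$\beta(\eta)=C\eta^{-0.95}$. Hence $C_0^\infty(\Omega)$ lies in the absolutely
continuous subspace of $K$.

Let $\psi$ belong to the singular subspace of $U$. By \eqref{floq}, the function
$U(t,0)\psi$, $0\le t<2\pi$, belongs to the singular subspace of $K$, so it
vanishes almost everywhere on $\Omega$. It is continuous in $t$ with values in
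$L^2(\R)$. Letting $t\downarrow0$, we find that $\psi=0$ on
$\{x:q_+(0,x)>0\}$. Applying the same argument to $U^{-1}\psi$ and letting
$t\uparrow2\pi$, we find that $\psi=0$ on $\{x:q_-(0,x)>0\}$. These two sets
cover $\R$, because $q_++q_-=\pi\ep$. Thus $\psi=0$. \qed

\noindent{\bf Proof of Proposition \ref{C}.}
We have $2\pi\ep/(|\mu|L)\le4$. Choose an odd $2\pi$-periodic function $\sigma$
with $|\sigma|\le1$ and
\[
J=\int_0^{2\pi}\sigma(t)\sin t\,dt\ge\frac{2\pi\ep}{|\mu|L}.
\]
One can take $\sigma=\sgn(\sin t)$, for which $J=4$. If $|\mu|L>\pi\ep/2$, one
can take $\sigma=\tanh(m\sin t)$ with $m$ large. Put
$v=-2\pi\ep\sigma/(\mu J)$. Then $|v|\le L$, and $f=2\ep\sin t+\mu v$ is
orthogonal to $\sin t$ and $\cos t$. For $V=x_1v(t)$ the Heisenberg equations
give
\[
U^*X_1U=X_1+\int_0^{2\pi}f\sin t\,dt=X_1,\qquad
U^*D_1U=D_1-\int_0^{2\pi}f\cos t\,dt=D_1 .
\]
Also $U$ commutes with $X_j$ and $D_j$ for $j\ge2$. Since the Schr\"odinger
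representation is irreducible, $U$ is a multiple of the identity. \qed

\end{document}
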